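\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{claim}{}[section]
\newtheorem{defn}[claim]{Definition}
\newtheorem{thm}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\newtheorem{prop}[claim]{Proposition}
\newtheorem{cor}[claim]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Tr}{Tr}

\title[Free convolution in the CAR algebra]
{On free and conditionally free convolution in the CAR algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
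For every $k$ we construct two copies $A,B$ of the CAR algebra inside the CAR algebra such that every polynomial of degree at most $k$ in any $k$ elements of $A\cup B$ has exactly the moments, of all orders, that it would have if $A$ and $B$ were free. Thus the formulas for free and conditionally free convolution do not characterize independence, and they can hold identically in the hyperfinite $\mathrm{II}_1$ factor.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the converse of the convolution theorems of free and conditionally free probability. Given two states $\varphi,\psi$ on an algebra, unital subalgebras $A$ and $B$ are called conditionally free, or c-free (see \cite{bls}), when
\begin{enumerate}
\item[(i)] $\psi(a_1\cdots a_n)=0$,
\item[(ii)] $\varphi(a_1\cdots a_n)=\varphi(a_1)\cdots\varphi(a_n)$,
\end{enumerate}
for all $a_j\in\ker\psi$ taken alternately from $A$ and $B$. Condition (i) alone is freeness.

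These relations are mostly used through their consequences for a single sum or product. For $a\in A$ and $b\in B$ they give Voiculescu's formulas $R_{a+b}=R_a+R_b$ and $S_{ab}=S_aS_b$ (see \cite{vdn}), and the formula ${}^cT_{ab}={}^cT_a\,{}^cT_b$ of M.~Popa and Wang \cite{pw}, on which the limit theory of the corresponding convolutions rests. In classical probability nothing is lost in this passage: two $\sigma$-algebras are independent as soon as the law of every sum $a+b$ is the convolution of the laws of $a$ and $b$. One may ask whether the same holds for freeness with respect to a trace. One may also ask for less. Two free diffuse algebras generate a non-amenable factor; do the convolution formulas at least force non-amenability?

Two lines of earlier work are close to these questions. Bose, Dey and Ejsmont \cite{bde} observed that a finite family need not be a semicircular family when its linear combinations are semicircular. This involves a finite-dimensional space of variables rather than two algebras. In the other direction, S.~Popa \cite{spopa} showed that freeness can be approximated in any $\mathrm{II}_1$ factor. Houdayer and Ioana \cite{hi}, Patchell and Shiner (see the account in \cite{davis}), and Davis \cite{davis} made finitely many of the relations (i) exact. Davis also corrects strongly convergent matrix models so that the relations hold up to a growing degree, of the optimal order $\log N$ for GUE matrices of size $N$. Each such correction solves finitely many moment equations, so it does not prescribe the distribution of a sum or of a product.

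We answer both questions in the negative. Let $\gA=\bigotimes_{1}^{\infty}\MM_2$ be the CAR algebra and $\tau$ its trace. Our main result, Theorem \ref{main}, is that \emph{for every $k$ there are unital subalgebras $A,B\subset\gA$, both isomorphic to $\gA$, such that
\[
(\Tr\otimes\tau)\big(P_1^{n_1}\cdots P_k^{n_k}\big)
\]
has the value that it would have if $A$ and $B$ were free, for all exponents $n_1,\dots,n_k$ and all $k\times k$ matrices $P_i$ of polynomials of degree at most $k$ in any $k$ elements of $A\cup B$.} Consequently the hyperfinite $\mathrm{II}_1$ factor has two subfactors for which all sums, products and commutators have exactly the distributions, spectra and Brown measures given by free probability. Every projection of the first subfactor is free from every projection of the second.

We first construct an element $s\in\gA$ which imitates a semicircular variable free from a subalgebra. It is the norm limit of a process that alternates two operations: passing from an exact solution to a matrix model, and correcting the matrix model, by a small amount, to a new exact solution in a free product. The difficulty is that each correction has to solve infinitely many equations at once.

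There are seven sections. Section 2 fixes notation and collects the tools. Section 3 introduces the analytic property that is carried along the process, and Section 4 performs the correction. Section 5 passes to the limit. Section 6 deduces the main theorem and its consequences for free and c-free convolution. The appendix, which uses only Section 2, constructs self-adjoint elements with prescribed operator-valued cumulants.

\section{Preliminaries}

\subsection{Free products and Wick words}

A \emph{tracial algebra} is a unital $C^*$-algebra with a faithful tracial state $\tau$, and $\|a\|_2=\tau(a^*a)^{1/2}$. Inclusions are unital and preserve $\tau$, and free products are reduced. A \emph{matrix algebra} is a full matrix algebra whose size is a power of $2$. If $M\subset N$ is a matrix algebra, then $N=M\otimes N_0$ and $E_M=\mathrm{id}\otimes\tau$ is the conditional expectation onto $M$. On matrices over $N$, the maps $\tau$ and $E_M$ act entrywise.

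We write $N[\sigma]=N*C^*(\sigma)$, where $\sigma$ is semicircular of variance one. The Wick words are defined, for $a_i\in N$, by $W(a_0)=a_0$, $W(a_0\otimes a_1)=a_0\sigma a_1$ and
\begin{equation}\label{wick}
W(a_0\otimes\cdots\otimes a_n)=a_0\sigma W(a_1\otimes\cdots\otimes a_n)-a_0\tau(a_1)W(a_2\otimes\cdots\otimes a_n).
\end{equation}
We call the $a_i$ the \emph{legs} of the word. One has $W(a_0\otimes\cdots\otimes a_n)^*=W(a_n^*\otimes\cdots\otimes a_0^*)$ and the usual product formula
\begin{multline}\label{prod}
W(a_0\otimes\cdots\otimes a_n)W(b_0\otimes\cdots\otimes b_m)\\
=\sum_{p=0}^{\min(n,m)}\Big[\prod_{i=0}^{p-1}\tau(a_{n-i}b_i)\Big]W(a_0\otimes\cdots\otimes a_{n-p}b_p\otimes\cdots\otimes b_m).
\end{multline}
Thus $W$ identifies $\bigoplus_{n\geq1}L^2(N)^{\otimes n}$ with $L^2(N[\sigma])$. On this space $\sigma=\ell+\ell^*$, where $\ell\zeta=1\otimes\zeta$ and $\ell^*a\ell=\tau(a)$ for $a\in N$.

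The first part of the next lemma uses a Fock space factorization as in \cite{haagerup}. For the scalar case of the second part see \cite{hl}.

\begin{lemma}\label{invert}
\begin{enumerate}
\item[(i)] For $U\in\MM_m\otimes N$ and $\mu\geq0$ put
\[
S_\mu(U)=1-\mu U\sigma+\mu^2U\tau(U),\qquad L(b)=\tau(UbU^*)\quad(b\in\MM_m).
\]
If $\mu^{2n}L^n(1)\to0$, then $S_\mu(U)$ is invertible. If $\mu^2L(1)\leq1/4$, then $\|S_\mu(U)^{-1}\|\leq2\sqrt m\,(1+2\mu\|U\|)$.
\item[(ii)] Let $x\in\MM_m\otimes N_1$ and $y\in\MM_m\otimes N_2$ satisfy $\tau(x)=\tau(y)=0$. If $\|(xy)^n\|_2\to0$ in $\MM_m\otimes(N_1*N_2)$, then $xy$ has spectral radius less than one.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive map $L$ satisfies $\|L^n\|=\|L^n(1)\|$. So if $L^n(1)\to0$, the convergence is exponential.

(i) We have $S_\mu(U)=(1-\mu U\ell^*)(1-\mu U\ell)$ and $\|(\ell^*U)^n\|^2=\|L^n(1)\|$. If $L^*$ is the adjoint of $L$ with respect to $\Tr$, then $\|(U\ell)^n\|^2=\|L^{*n}(1)\|\leq\Tr L^n(1)$. Both statements follow by summing geometric series.

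(ii) Write $x=\sum x_\alpha\otimes e_\alpha$ and $y=\sum y_\beta\otimes f_\beta$, with finite orthonormal families of centered elements. Then $\|(xy)^n\|_2^2$ is the normalized trace of $L^n(1)$, where now $L(b)=\sum x_\alpha y_\beta b\,y_\beta^*x_\alpha^*$. Hence it decays exponentially. The Khintchine inequality \cite[Theorem 2.5]{rx} implies that $\|w\|\leq C(2l+1)\|w\|_2$ for every combination $w$, with coefficients in $\MM_m$, of alternating words of length $l$ in the $e_\alpha$ and $f_\beta$, where $C$ does not depend on $l$. Take $w=(xy)^n$.
\end{proof}

\subsection{The $R$-transform}

An integer $k\geq1$ is fixed until the end of Section 5. Let $M\subset N$ be a matrix algebra and $X=X^*\in N$. By a \emph{series} we mean a formal power series in the commuting coordinates of a variable $g\in\MM_k\otimes M$. For a series $R$ with coefficients in $\MM_k\otimes M$, put
\[
T=1+g(R-X),\qquad G=T^{-1}g,\qquad y=(X-R)T^{-1},
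\]
so that
\begin{equation}\label{res}
T^{-1}=1+gy=1+G(X-R).
\end{equation}
Since $g$ is not a zero divisor, the three equations
\begin{equation}\label{defR}
E_M(y)=0,\qquad E_M(T^{-1})=1,\qquad E_M(G)=g
\end{equation}
are equivalent. The first one determines $R$ uniquely, degree by degree. The solution is Voiculescu's \emph{$R$-transform of $X$ over $M$} (see \cite{voic}), taken at the matrix level $k$. From now on $T,G,y$ refer to this solution. By uniqueness, $R$ and $G$ are fixed by the involution $F(g)\mapsto F(g^*)^*$, and $R_{\mu X}(g)=\mu R_X(\mu g)$ for real $\mu$.

With the invertible change of variable $a=(1+gR)^{-1}g$, equation (\ref{defR}) becomes $E_M((1-aX)^{-1})=1+gR$. Therefore $R$ determines the moments
\begin{equation}\label{mom}
\Tr\tau\big(a'X(aX)^p\big),\qquad a,a'\in\MM_k\otimes M,\quad p\geq0 .
\end{equation}
The $R$-transform of $\sqrt c\,\sigma\in M[\sigma]$ is $c\,\tau(g)$.

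Let $\kappa_n$ be the $M$-valued free cumulants (see \cite{speicher}) and
\[
c_n(a_1\otimes\cdots\otimes a_n)=\tau\big(\kappa_n(Xa_1,\dots,Xa_n)\big),\qquad a_i\in M.
\]
Then $\tau(R(g)a)=\sum_nc_n(g\otimes\cdots\otimes g\otimes a)$, the matrix coefficients being multiplied in order. Let $\partial$ be the free difference quotient on the algebra $M\langle\sx\rangle$ of non-commutative polynomials, that is, the derivation with $\partial\sx=1\otimes1$ and $\partial M=0$. Let $\partial^{n-1}$ be its iterate, with values in the $n$-th tensor power. The moment-cumulant recurrence reads
\begin{equation}\label{rec}
\tau(XP(X))=\sum_{n\geq1}c_n\big(E_M^{\otimes n}(\partial^{n-1}P)(X)\big),\qquad P\in M\langle\sx\rangle.
\end{equation}
Since $\tau$ is a trace and $X=X^*$, induction on $n$ in the moment-cumulant formula shows that the forms $c_n$ are \emph{cyclic}, i.e. invariant under rotation of the legs, and \emph{hermitian}, i.e. $\overline{c_n(a_1\otimes\cdots\otimes a_n)}=c_n(a_n^*\otimes\cdots\otimes a_1^*)$.

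\subsection{Non-commutative power series}

Denote by $\cB_d(\rho)$ the Banach algebra of all $f=\sum_wf_wz_w$ in non-commuting variables $z_1,\dots,z_d$ with
\[
\|f\|_\rho=\sum_{n\geq0}\rho^n\Big(\sum_{|w|=n}|f_w|^2\Big)^{1/2}<\infty .
\]
Its involution is given by $z_i^*=z_i$. The cyclic derivatives are $\cD_iz_w=\sum_{w=w'iw''}z_{w''}z_{w'}$. If $u_i,v_i$ are $\MM_k$-valued series, the $u_i$ without constant term, and $\varepsilon$ is a central variable with $\varepsilon^2=0$, then
\begin{equation}\label{cyc}
\Tr f(u+\varepsilon v)=\Tr f(u)+\varepsilon\sum_i\Tr\big(\cD_if(u)\,v_i\big).
\end{equation}

\begin{lemma}\label{subst}
If $e_1,\dots,e_d\in\cB_d(\rho)$ have no constant terms and are small enough, then $z+e(z)$ has a substitutional inverse $\Psi$, and $\|f\circ\Psi\|_{\rho/2}\leq\|f\|_\rho$ for all $f$.
\end{lemma}

\begin{proof}
Let $\eta_1,\dots,\eta_d$ have no constant terms and $\sum_i\|\eta_i\|_{\rho/2}\leq\rho/2$. On the part of degree $n$, the substitution $z\mapsto z+\eta$ acts as $(\sum_lA_l)^{\otimes n}$, for linear maps $A_l:\C^d\to(\C^d)^{\otimes l}$ with $\sum_l(\rho/2)^l\|A_l\|\leq\rho$. Hence $\|f(z+\eta)\|_{\rho/2}\leq\|f\|_\rho$. By the Cauchy estimate, $\eta\mapsto-e(z+\eta)$ is a contraction of the ball of radius $\rho/4$ when $e$ is small. Its fixed point gives $\Psi=z+\eta$.
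\end{proof}

\subsection{Matrix models}

A \emph{matrix model} of $N$ is a sequence of matrix algebras $D_j$ together with a unital $*$-homomorphism $N\to\prod D_j/\bigoplus D_j$ such that $\tau(a_j)\to\tau(a)$ whenever $(a_j)$ represents the image of $a$. We call $(a_j)$ a \emph{lift} of $a$. The model \emph{fixes} a matrix algebra $M\subset N$ if there are inclusions $M\subset D_j$ for which the constant sequences are lifts.

Let $\hot$ denote the projective tensor product. For any Banach algebra $\cQ$, a matrix model induces a contractive homomorphism
\[
\cQ\hot N\longrightarrow\prod(\cQ\hot D_j)\Big/\bigoplus(\cQ\hot D_j).
\]
So elements of $\cQ\hot N$ have lifts too, and lifts are compatible with products, inverses and exponentials. If $(S_j)$ lifts $S$, then $\tau(S_j)\to\tau(S)$ in $\cQ$, and $E_M(S_j)\to E_M(S)$ when $M$ is fixed. This is seen by approximating $S$ with finite sums.

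\begin{lemma}\label{model}
Let $M\subset D$ be matrix algebras and $D[\sigma]=M\otimes N_0$. Put $N'=M\otimes(N_0*\MM_2)$, and let $\sigma'$ be a further free semicircular element. Then $N'[\sigma']$ has a matrix model which fixes $D$ and $M\otimes\MM_2$, the two inclusions agreeing on $M$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.4]{cm}, if a tuple of matrices of growing size converges strongly (in traces and norms of all $*$-polynomials), then almost surely it still does so after adjoining an independent Haar unitary matrix, which becomes free in the limit. Thus a matrix model of a finitely generated tracial algebra $N$ extends, after amplification, to a model of $N*C^*(v)$, with $v$ a Haar unitary that has unitary lifts.

A suitable continuous function of $v$ is semicircular, so the model extends to $N[\sigma]$. This gives a model of $D[\sigma]$ fixing $D$, and hence a model of $N_0$ in the commutants of $M$. Extend the latter to $(N_0\otimes\MM_2)*C^*(v)$ and restrict it to $C^*(N_0,v\MM_2v^*)=N_0*\MM_2$. Then tensor with $M$ and adjoin $\sigma'$.
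\end{proof}

\section{Regular elements}

The identity $R=c\,\tau(g)$ is a statement near $g=0$. In order to restore it after a perturbation, we need control on the whole region where $G$ is bounded in $L^2$. In one variable this is the type of region that governs convolution with a semicircular law (see \cite{biane}). We describe it by a Banach algebra, and we obtain a property of $X$ which
\begin{enumerate}
\item[(i)] improves when a free semicircular element is added to $X$,
\item[(ii)] persists when $M$ is enlarged freely.
\end{enumerate}

For $\xi\in N$ let $G_\xi=\tau(G\xi)$, an $\MM_k$-valued series without constant term. The letter $\cE$ will denote a finite-dimensional self-adjoint subspace of $N$ containing $M$. Choose a self-adjoint orthonormal basis $\xi_1=1,\xi_2,\dots,\xi_d$ of $\cE$ whose first $d_0$ elements span $M$. The homomorphism
\[
\pi(f)=f(G_{\xi_1},\dots,G_{\xi_d}),\qquad f\in\cB_d(\rho),
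\]
has closed kernel. Let $\cQ(\cE,\rho)$ be its range, with the quotient norm. This Banach algebra is the same for all orthonormal bases of $\cE$, self-adjoint or not. We have $\cQ(\cE,\rho)\subset\cQ(\cE',\rho')$ contractively when $\cE\subset\cE'$ and $\rho'\leq\rho$. By (\ref{defR}), $g=\sum_{i\leq d_0}G_{\xi_i}\otimes\xi_i$ belongs to $\cQ(\cE,\rho)\otimes M$.

\begin{defn}
The element $X$ is \emph{$\rho$-regular of variance $c$ over $M$} if $R=c\,\tau(g)$ and, for some $\cE$, the element $T=1+c\,g\tau(g)-gX$ belongs to the identity component of the group of invertible elements of $\cQ(\cE,\rho)\hot N$.
\end{defn}

In that case we also write $G$ and $y$ for the elements $T^{-1}g$ and $(X-R)T^{-1}$ of $\cQ(\cE,\rho)\hot N$. An element $S$ of this algebra defines a series with coefficients in $\MM_k\otimes N$, compatibly with products and with the maps $S\mapsto\tau(S\xi)$. In particular (\ref{defR}) still holds, and $G_\xi\in\cQ(\cE,\rho)$ for all $\xi\in N$.

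Regularity will be checked pointwise. A \emph{$\rho$-point} of $X$ is a unital homomorphism $\chi:\bigcup_{\cE}\cQ(\cE,\rho)\to\MM_m$, with $m\leq k$, which is contractive on each $\cQ(\cE,\rho)$ and satisfies
\begin{equation}\label{row}
\sum_i\chi(G_{\eta_i})\chi(G_{\eta_i})^*\leq\rho^2
\end{equation}
for every finite orthonormal family $(\eta_i)$ in $N$. We write $\chi$ also for $\chi\otimes\mathrm{id}$.

The next lemma is where the finiteness of $k$ is essential. Its first step is a form of the Bochner--Phillips theorem \cite{bp} for algebras with a polynomial identity; compare \cite{krupnik}.

\begin{lemma}\label{gelfand}
Let $S(\lambda)$, $0\leq\lambda\leq1$, be a continuous path in $\cQ(\cE_0,\rho)\hot N$. Suppose that $\chi(S(\lambda))$ is invertible for every $\lambda$ and every $\rho$-point $\chi$. Then there is $\cE\supset\cE_0$ such that all $S(\lambda)$ are invertible in $\cQ(\cE,\rho)\hot N$.
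\end{lemma}

\begin{proof}
Let $\cQ=\cQ(\cE,\rho)$ and let $S\in\cQ\hot N$ be non-invertible. Say it has no left inverse, the other case being symmetric. The quotient by a maximal left ideal containing $S$ is an irreducible Banach module $V$ on which $S$ has a kernel. Let $\overline\cQ$ be the image of $\cQ$ among the operators on $V$.

If $I$ is a nonzero ideal of $\overline\cQ$, the closed span of $IV$ is a nonzero submodule, hence equals $V$. So $\overline\cQ$ is prime. Its center commutes with $\cQ\hot N$, hence is $\C$ by Schur's lemma. Since $\cQ$ consists of $k\times k$ matrices over a commutative ring, $\overline\cQ$ satisfies the standard identity of degree $2k$. By the Posner--Rowen theorem (see \cite{rowen}), a prime algebra with a polynomial identity whose center is a field is simple and finite-dimensional over that field. Thus $\overline\cQ\cong\MM_m$, with $m\leq k$. We have found a continuous surjective homomorphism $\chi:\cQ\to\MM_m$ such that $\chi(S)$ is not invertible.

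Put $A_i=\chi(G_{\xi_i})$ and $L(b)=\sum A_ibA_i^*$. The continuity of $\chi\circ\pi$ gives $\sum_{|w|=n}\Tr(A_wA_w^*)\leq C\rho^{2n}$, so the spectral radius $\theta$ of $L$ is at most $\rho^2$. By the Perron--Frobenius theorem, $L(b)=\theta b$ for some nonzero $b\geq0$. The range of $b$ is invariant under the $A_i$, which generate $\MM_m$, so $b$ is invertible. After replacing $\chi$ by $b^{-1/2}\chi(\cdot)b^{1/2}$ we have $\sum A_iA_i^*\leq\rho^2$. This is (\ref{row}) for families in $\cE$. It also gives
\[
\Big\|\sum_{|w|=n}f_wA_w\Big\|\leq\rho^n\Big(\sum_{|w|=n}|f_w|^2\Big)^{1/2},
\]
so that $\chi$ is contractive.

If the lemma were false, we would obtain for every $\cE\supset\cE_0$ such a homomorphism $\chi_\cE$ and a number $\lambda_\cE$ with $\chi_\cE(S(\lambda_\cE))$ not invertible. Along a cofinal ultrafilter, $\lambda_\cE\to\lambda$ and $\chi_\cE$ converges pointwise to a $\rho$-point $\chi$. By contractivity, $\chi_\cE(S(\lambda_\cE))\to\chi(S(\lambda))$ in norm. The limit is not invertible, which is a contradiction.
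\end{proof}

\begin{prop}\label{noise}
Let $X\in N$ be $\rho_0$-regular of variance $c$ over $M$, and let $t\rho_0^2>1$. Then $X'=X+\sqrt t\,\sigma\in N[\sigma]$ is $\rho$-regular of variance $c+t$ over $M$ for every $\rho>0$.
\end{prop}

\begin{proof}
Put $T'=1+(c+t)g\tau(g)-gX'$. Since $TG=g$ and $\tau(G)=\tau(g)$, we have
\begin{equation}\label{fact1}
T'=T\,S_{\sqrt t}(G).
\end{equation}
By (\ref{wick}), the formal inverse of $S_{\sqrt t}(G)$ is $\sum_nt^{n/2}W(G^{\otimes n}\otimes1)$. Hence $G'=T'^{-1}g$ equals $\sum_nt^{n/2}W(G^{\otimes(n+1)})$. It follows that $E_M(G')=g$, so the $R$-transform of $X'$ is $(c+t)\tau(g)$. It also follows that
\begin{equation}\label{coord}
G'_{W(\eta_n\otimes\cdots\otimes\eta_0)}=t^{n/2}G_{\eta_0}\cdots G_{\eta_n},\qquad\eta_i\in N.
\end{equation}

Write $\cQ'$ for the algebras associated with $X'$, and let $\cE_0$ be given by the regularity of $X$. Choose $l$ with $\rho\,t^{-(l-1)/2}\leq\rho_0^l$, and let $\cE_1$ be spanned by the Wick words with at most $l$ legs, all in $\cE_0$. Consider a homogeneous polynomial $f$ of degree $n=ql+l'$, with $0\leq l'<l$, whose coefficients have $\ell^2$-norm one. Group the letters of each monomial into $q$ blocks of length $l$ and $l'$ single letters. By (\ref{coord}), the norm of $f(G_{\xi_1},\dots,G_{\xi_d})$ in $\cQ'(\cE_1,\rho)$ is at most
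\[
\big(\rho\,t^{-(l-1)/2}\big)^q\rho^{l'}\leq C\rho_0^n .
\]
So $\cQ(\cE_0,\rho_0)\subset\cQ'(\cE_1,\rho)$ continuously. Therefore $T$ belongs to the identity component in $\cQ'(\cE_1,\rho)\hot N[\sigma]$, and (\ref{fact1}) holds in this algebra.

Let $\chi$ be a $\rho$-point of $X'$, $U=\chi(G)$ and $L(b)=\tau(UbU^*)$. Let the $\eta_i$ in (\ref{coord}) run over an orthonormal basis of the span of the entries of $U^*$. Then (\ref{row}) gives $\sum_nt^nL^{n+1}(1)\leq\rho^2$. By Lemma \ref{invert}(i), $S_{\lambda\sqrt t}(U)$ is invertible for $0\leq\lambda\leq1$. Now apply Lemma \ref{gelfand} to the path $S_{\lambda\sqrt t}(G)$, which starts at $1$.
\end{proof}

\begin{prop}\label{enlarge}
Let $X\in N=M\otimes N_0$ be $\rho$-regular of variance $c$ over $M$. As an element of $N'=M\otimes(N_0*\MM_2)$, it is $\rho$-regular of variance $c$ over $M'=M\otimes\MM_2$.
\end{prop}

\begin{proof}
Write the variable $g'\in\MM_k\otimes M'$ as $g+x$, with $g=E_M(g')$, and regard series in $g$ as series in $g'$. Then $R=c\,\tau(g)=c\,\tau(g')$ and
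\[
T':=1+g'(R-X)=(1-xy)T,\qquad G':=T'^{-1}g'=(1+gy)\sum_{n\geq0}(xy)^n(g+x).
\]
Here $x$ and $y$ are centered letters from $\MM_2$ and $N_0$, with coefficients in $\MM_k\otimes M$. By freeness, $E_{M'}(G')$ is the sum of the terms without $y$, which is $g'$. Hence $R$ is the $R$-transform of $X$ over $M'$. The sum of the terms without $x$ is $G$, so $G'_\xi=G_\xi$ for $\xi\in N$. Consequently $\cQ(\cE_0,\rho)\subset\cQ'(\cE_0+M',\rho)$ contractively, where $\cQ'$ refers to $M'\subset N'$. By Lemma \ref{gelfand}, applied to the path $1-\lambda xy$, it remains to show that $\chi(x)\chi(y)$ has spectral radius less than one for every $\rho$-point $\chi$.

By (\ref{res}) we have $\sum_n(xy)^n=T(1+G'(X-R))$. Let $\eta\in N'$ be a combination, with coefficients in $M$, of reduced words of length at most $2l$. Then
\[
\sum_{n\leq l}\tau\big((xy)^n\eta\big)=\tau(T\eta)+\tau\big(TG'(X-R)\eta\big).
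\]
Both $T$ and $X-R$ are finite sums of elementary tensors. So the last term is a fixed finite sum of terms $qG'_{a'\eta a}q'$, with $q,q'\in\cQ(\cE_0,\rho)$ and $a,a'\in N$. By (\ref{row}), the image of the right-hand side under $\chi$ has norm at most $C\|\eta\|_2$, with $C$ independent of $l$ and $\eta$. The sums $\sum_{n\leq l}(\chi(x)\chi(y))^n$ are therefore bounded in $L^2$. Their terms are orthogonal, hence tend to zero in $L^2$, and Lemma \ref{invert}(ii) applies.
\end{proof}

\section{Correction of matrix models}

In this section we add to a matrix approximation of a regular element a small, nearly semicircular term. Its cumulants over the whole matrix algebra are chosen to cancel the error in the $R$-transform over $M$. Its existence comes from Theorem \ref{positive} in the appendix.

\begin{thm}\label{correct}
Let $X\in N$ be $\rho$-regular of variance $c$ over $M$ for every $\rho$. Let $(D_j)$ be a matrix model of $N$ fixing $M$, let $(X_j)$ be a self-adjoint lift of $X$, and let $b>0$. For all large $j$ there is a self-adjoint $Z_j\in D_j[\sigma]$ which is $(2\sqrt b)^{-1}$-regular of variance $c+b$ over $M$ and satisfies $\|Z_j-X_j\|\leq3\sqrt b$.
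\end{thm}

\begin{proof}
Take $\rho=20/\sqrt b$ and a corresponding space $\cE$, with basis $\xi_1,\dots,\xi_d$ as in Section 3. Put $\cB=\cB_d(\rho)$ and $\cQ=\cQ(\cE,\rho)$.

\emph{Step 1: the error is small in $\cQ$.} For $r\in\cQ\otimes M$ let
\[
F_j(r)=E_M\big[(X_j-R-r)\big(1+g(R+r-X_j)\big)^{-1}\big].
\]
Since $T$ is invertible in $\cQ\hot N$, these maps are, for large $j$, holomorphic and uniformly bounded on a fixed ball, and $F_j(0)\to E_M(y)=0$. Their derivatives at $0$ converge to $-\Lambda$, where
\[
\Lambda r=E_M\big[(1+yg)\,r\,(1+gy)\big].
\]
The convergence holds in operator norm, as one sees by approximating $y$ with finite sums.

Let $v\in\cQ\otimes M$. The derivative of the series $y$ along the vector field $gvg$ is
\[
ygvgy-(1+yg)\,c\,\tau(gvg)\,(1+gy).
\]
Since $E_M(y)=0$, applying $E_M$ gives $\Lambda\big(v-c\,\tau(gvg)\big)=v$. Thus $\Lambda$ is onto. It is injective, because $\Lambda-\mathrm{id}$ raises degrees. By the implicit function theorem, there are $r_j\to0$ in $\cQ\otimes M$ with $F_j(r_j)=0$.

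By (\ref{defR}), $R_j=R+r_j$ is the $R$-transform of $X_j$ over $M$. The associated $T_j$ and $G_j$ belong to $\cQ\hot D_j$, and they lift $T$ and $G$.

\emph{Step 2: the error is a cyclic gradient.} By regularity, $T$ is a finite product of exponentials. The map $\pi\otimes\mathrm{id}$, also denoted by $\pi$, is a quotient map for the projective norms. So we can write
\[
T=\pi(P),\qquad P=e^{a_1}\cdots e^{a_p},\qquad a_l\in\cB\hot N,
\]
and we may assume $a_p=0$. Choose lifts $a_{l,j}\in\cB\hot D_j$ of $a_l$ for $l<p$. The image under $\pi$ of the product of their exponentials differs from $T_j$ by a factor tending to $1$. Taking its logarithm, we find $a_{p,j}\to0$ such that $P_j=e^{a_{1,j}}\cdots e^{a_{p,j}}$ satisfies $\pi(P_j)=T_j$.

Let $\hat g=\sum_{i\leq d_0}z_i\otimes\xi_i$ and $\hat R=cz_1$. Choose $\hat R_j\to\hat R$ in $\cB\otimes M$ with $\pi(\hat R_j)=R_j$. Define
\[
\Phi=\tau\Big[\hat g\hat R-\sum_la_l-P^{-1}\big(1+\hat g(\hat R-X)\big)\Big]\in\cB,
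\]
and define $\Phi_j$ in the same way from $\hat R_j$, $a_{l,j}$, $P_j$ and $X_j$. Then $\Phi_j\to\Phi$ in $\cB$.

Substitute $z_i=G_{\xi_i}+\varepsilon v_i$, with arbitrary $\MM_k$-valued series $v_i$, and denote the coefficient of $\varepsilon$ by a dot. At $\varepsilon=0$ we have $P=T$, and $\Tr\tau(T^{-1}\dot P)=\sum_l\Tr\tau(\dot a_l)$. So the contributions of the $\dot a_l$ cancel, and
\[
\Tr\dot\Phi=\Tr\tau\big[\dot gR+(g-G)\dot R+\dot gy\big].
\]
Here $\dot g=\sum_{i\leq d_0}v_i\otimes\xi_i$ and $\dot R$ are the coefficients of $\varepsilon$ in $\hat g$ and $\hat R$. They have values in $\MM_k\otimes M$, so the last two terms vanish by (\ref{defR}). The same computation, at the same point $(G_{\xi_i})_i$, applies to $\Phi_j$, with $R_j,T_j,G_j$ in place of $R,T,G$. Therefore
\begin{equation}\label{grad}
\Tr(\dot\Phi_j-\dot\Phi)=\sum_{i\leq d_0}\Tr\big(\tau(r_j\xi_i)\,v_i\big).
\end{equation}

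\emph{Step 3: change of coordinates.} By the Gram--Schmidt process, the $\xi_i$ have self-adjoint orthonormal lifts $\xi_{i,j}$, with $\xi_{i,j}=\xi_i$ for $i\leq d_0$. Put $u_{i,j}=\tau(G_j\xi_{i,j})$ and $u_j=(u_{i,j})_i$. Then $u_{i,j}\to G_{\xi_i}$ in $\cQ$, with equality for $i\leq d_0$. Hence $u_{i,j}=\pi(z_i+e_{i,j})$, where $e_{i,j}\to0$ in $\cB$, has no constant term, and is zero for $i\leq d_0$.

Let $\Psi_j$ be the inverse given by Lemma \ref{subst}. It fixes $z_1,\dots,z_{d_0}$, and $\Psi_j(u_j)=(G_{\xi_i})_i$. The series $f_j=(\Phi_j-\Phi)\circ\Psi_j$ tend to $0$ in $\cB_d(\rho/2)$. From (\ref{cyc}) and (\ref{grad}) we get
\begin{equation}\label{cancel}
\sum_{i=1}^d\cD_if_j(u_j)\otimes\xi_{i,j}=r_j .
\end{equation}
Since $u_{i,j}$ and $r_j$ are fixed by the involution on series, $f_j^*$ also satisfies (\ref{cancel}). So we may assume $f_j=f_j^*$.

\emph{Step 4: the correction.} The series $-f_j(z/\sqrt b)$ tend to $0$ in $\cB_d(10)$. By Theorem \ref{positive} and scaling, there are self-adjoint $h_j\in D_j[\sigma]$, with $\|h_j\|\to0$, such that the $R$-transform of $\sigma_j=\sqrt b\,(\sigma+h_j)$ over $D_j$ is
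\[
\widetilde R_j(u)=b\,\tau(u)-\sum_i\cD_if_j\big(\tau(u\xi_{1,j}),\dots,\tau(u\xi_{d,j})\big)\otimes\xi_{i,j}.
\]
Let $Z_j=X_j+\sigma_j$. Then $\|Z_j-X_j\|\leq3\sqrt b$ for large $j$. By (\ref{cancel}), $\widetilde R_j(G_j)=b\,\tau(g)-r_j$, and hence
\begin{equation}\label{fact2}
T_j^+:=1+(c+b)g\tau(g)-gZ_j=T_j\big[1+G_j\big(\widetilde R_j(G_j)-\sigma_j\big)\big].
\end{equation}
By (\ref{defR}) for $\sigma_j$ over $D_j$, the expectation $E_{D_j}$ maps the inverse of the bracket to $1$. So $G_j^+=(T_j^+)^{-1}g$ satisfies $E_{D_j}(G_j^+)=G_j$, and then $E_M(G_j^+)=g$. This proves that the $R$-transform of $Z_j$ over $M$ is $(c+b)\tau(g)$.

\emph{Step 5: regularity.} Let $\rho_0=(2\sqrt b)^{-1}$, and write $\cQ^+$ for the algebras associated with $Z_j$. We have $\tau(G_j^+\xi_{i,j})=u_{i,j}$, so composition with $\Psi_j$ shows that $\cQ\subset\cQ^+(D_j,\rho_0)$ contractively. The factor $T_j$ in (\ref{fact2}) is a product of exponentials. The bracket is joined to $1$ by the path
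\[
S_{\lambda\sqrt b}(G_j)-\lambda G_j\big(r_j+\sqrt b\,h_j\big),\qquad0\leq\lambda\leq1 .
\]
Let $\chi$ be a $\rho_0$-point of $Z_j$ and $U=\chi(G_j)$. Since $\chi$ is contractive on $\cQ$, the norm of $U$ is bounded independently of $j$ and $\chi$. By (\ref{row}), $b\,\tau(UU^*)\leq1/4$. Lemma \ref{invert}(i) now bounds $\|S_{\lambda\sqrt b}(U)^{-1}\|$ uniformly, while $U(\chi(r_j)+\sqrt b\,h_j)$ tends to $0$ uniformly in $\chi$. So Lemma \ref{gelfand} applies for all large $j$.
\end{proof}

\section{Passage to the limit}

\begin{thm}\label{semi}
For every $k$ there are a unital subalgebra $M\subset\gA$, isomorphic to $\gA$, and a self-adjoint $s\in\gA$ such that
\[
\Tr\tau\big(a's(as)^p\big)=\Tr\tau\big(a'\sigma(a\sigma)^p\big)
\]
for all $a,a'\in\MM_k\otimes M$ and all $p\geq0$, the right-hand side being computed in $M[\sigma]$.
\end{thm}

\begin{proof}
We construct increasing sequences of matrix algebras $M_n\subset D_n$, and self-adjoint elements $Y_n\in D_n$ and $Z_n\in D_n[\sigma]$, such that $Z_n$ is $2^{n-1}$-regular of some variance $t_n$ over $M_n$ and
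\[
\|Z_n-Y_n\|\leq3\cdot2^{-n}.
\]
Start with $M_0=D_0=\C$, $Y_0=Z_0=0$ and $t_0=0$, for which $T=1$.

Suppose that stage $n$ is done. Put $M_{n+1}=M_n\otimes\MM_2$, and form $N'[\sigma']$ from $M_n\subset D_n$ as in Lemma \ref{model}. By Proposition \ref{enlarge}, $Z_n\in N'$ is $2^{n-1}$-regular over $M_{n+1}$. By Proposition \ref{noise}, the element
\[
X=Z_n+4\cdot2^{-n}\sigma'
\]
is $\rho$-regular of variance $t_n'=t_n+16\cdot4^{-n}$ over $M_{n+1}$, for every $\rho$. In particular, its moments (\ref{mom}) over $M_{n+1}$ are those of $\sqrt{t_n'}\,\sigma$. Also $\|X-Y_n\|\leq11\cdot2^{-n}$.

Apply Theorem \ref{correct} to $X$, with $b=4^{-(n+1)}$ and the model of Lemma \ref{model}. For a large index $j$, let $D_{n+1}$ be the $j$-th matrix algebra of the model, let $Y_{n+1}=X_j$, and let $Z_{n+1}$ be the corrected element. It is $2^n$-regular of variance $t_{n+1}=t_n'+4^{-(n+1)}$, which completes stage $n+1$. Since the model fixes $D_n$ and $M_{n+1}$, we can take $j$ so large that moreover $\|Y_{n+1}-Y_n\|\leq12\cdot2^{-n}$ and
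\begin{equation}\label{approx}
\Big|\Tr\tau\big(a'Y_{n+1}(aY_{n+1})^p\big)-(t_n')^{(p+1)/2}\Tr\tau\big(a'\sigma(a\sigma)^p\big)\Big|\leq2^{-n}
\end{equation}
for all $p\leq n$ and all contractions $a,a'\in\MM_k\otimes M_{n+1}$.

The inductive limit of the $D_n$ is $\gA$, and the closure $M$ of $\bigcup M_n$ is another copy of $\gA$. The $Y_n$ converge in norm to some $Y$, and $t_n'$ increases to some $t\in(0,\infty)$. By (\ref{approx}) and continuity, $s=Y/\sqrt t$ has the required moments.
\end{proof}

\section{Free and conditionally free convolution without freeness}

\begin{defn}
Two subalgebras $A,B$ of a tracial algebra are \emph{spectrally free of order $k$} if the following holds. For all $x_1,\dots,x_k$, each taken from $A$ or from $B$, all $k\times k$ matrices $P_1,\dots,P_k$ of non-commutative polynomials of degree at most $k$ in $x_1,\dots,x_k$, and all $n_1,\dots,n_k\geq0$, the number
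\[
\Tr\tau\big(P_1^{n_1}\cdots P_k^{n_k}\big)
\]
is equal to the same expression computed in the free product $A*B$.
\end{defn}

\begin{thm}\label{main}
For every $k$, the CAR algebra contains two unital copies of itself which are spectrally free of order $k$. Their weak closures are subfactors of the hyperfinite $\mathrm{II}_1$ factor $\cR$ which are spectrally free of order $k$, and which are not free.
\end{thm}

\begin{proof}
We use the standard realization calculus for rational series. Say that a matrix of formal series in a non-commuting variable $\sx$, with coefficients in an algebra $M$, has \emph{size} $l$ if it can be written as
\[
F(\sx)=\alpha+\beta\sx(1-a\sx)^{-1}\gamma,
\]
where $\alpha,\beta,\gamma,a$ are matrices over $M$ and $a$ is $l\times l$. Sizes add under sums and products, for which one uses respectively
\[
\begin{pmatrix}a_1&0\\0&a_2\end{pmatrix},\qquad\begin{pmatrix}a_1&\gamma_1\beta_2\\0&a_2\end{pmatrix}.
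\]
If $\alpha$ is invertible, then $F^{-1}$ has size $l$, with $a$ replaced by $a-\gamma\alpha^{-1}\beta$.

The series $w(\sx)=(1+i\sqrt2\,\sx)(1-i\sqrt2\,\sx)^{-1}$ has size one. Let $P_1(\sx),\dots,P_k(\sx)$ be as in the definition, where each variable is either some $a\in M$ or $w(\sx)\,a\,w(-\sx)$. For small $\lambda_1,\dots,\lambda_k\in\C$, the series
\[
F_\lambda(\sx)=(1-\lambda_1P_1(\sx))^{-1}\cdots(1-\lambda_kP_k(\sx))^{-1}
\]
then has size at most $K$, where $K$ depends only on $k$.

Take $M$ and $s$ from Theorem \ref{semi}, with $K$ in place of $k$. Then $\Tr\tau(F_\lambda(zs))=\Tr\tau(F_\lambda(z\sigma))$ for small $\lambda$ and $z$, since the Taylor coefficients in $z$ agree. Comparing coefficients in $\lambda$ gives
\[
\Tr\tau\big(P_1(zs)^{n_1}\cdots P_k(zs)^{n_k}\big)=\Tr\tau\big(P_1(z\sigma)^{n_1}\cdots P_k(z\sigma)^{n_k}\big).
\]
Both sides are holomorphic in $z$ near the real axis, so the equality holds at $z=1$.

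The generating function of the Catalan numbers gives $\tau((1-i\sqrt2\,\sigma)^{-1})=1/2$. So the unitary $w(\sigma)$ has trace zero, and therefore $M$ and $w(\sigma)Mw(\sigma)^*$ are free. It follows that $A=M$ and $B=w(s)Mw(s)^*$ are spectrally free of order $k$.

This property passes to the weak closures by the Kaplansky density theorem. If $A$ and $B$ were free, $\cR$ would contain a free group factor. This is impossible, since every von Neumann subalgebra of $\cR$ is injective.
\end{proof}

\begin{cor}\label{conv}
Let $k\geq4$ and let $A,B\subset\cR$ be as above. Denote by $\mu_x$ the distribution of $x$. For all $a\in A$ and $b\in B$:
\begin{enumerate}
\item[(i)] $R_{a+b}=R_a+R_b$, and $S_{ab}=S_aS_b$ if $\tau(a)\tau(b)\neq0$.
\item[(ii)] $\mu_{a+b}=\mu_a\boxplus\mu_b$ if $a,b$ are self-adjoint, $\mu_{ab}=\mu_a\boxtimes\mu_b$ if they are unitary, and $\mu_{a^{1/2}ba^{1/2}}=\mu_a\boxtimes\mu_b$ if they are positive.
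\item[(iii)] Every polynomial $P$ of degree at most $k/2$ in $a,a^*,b,b^*$ has the same norm, spectrum and Brown measure as in $A*B$.
\item[(iv)] If $a$ and $b$ are projections, then they are free.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) involve only the moments of $a+b$ and $ab$. The data in (iii) are determined by the distributions of $(P-z)^*(P-z)$, $z\in\C$. The joint distribution of two projections is determined by $\tau(a)$, $\tau(b)$ and the numbers $\tau((ab)^n)$.
\end{proof}

The same pair of subalgebras carries the c-free convolutions.

\begin{cor}\label{cfree}
Let $k\geq4$ and let $A,B\subset\gA$ be as in Theorem \ref{main}. Let $\varphi_1=\tau((1+x)\,\cdot)$ and $\varphi_2=\tau((1+y)\,\cdot)$ be states on $A$ and $B$, where $x\in A$, $y\in B$ and $\|x\|_2\|y\|_2<1$. There is a state $\varphi$ on $\gA$, extending $\varphi_1$ and $\varphi_2$, such that for all $a\in A$ and $b\in B$ the moments of $a+b$ and $ab$ with respect to $(\varphi,\tau)$ are those prescribed by c-freeness. In particular
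\[
{}^cT_{ab}={}^cT_a\,{}^cT_b\qquad\text{whenever }\tau(a)\tau(b)\neq0,
\]
although $A$ and $B$ are not c-free with respect to $(\varphi,\tau)$.
\end{cor}

\begin{proof}
In $A*B$ we have $\|(xy)^n\|_2=(\|x\|_2\|y\|_2)^n$. By Lemma \ref{invert}(ii) and Corollary \ref{conv}(iii), $xy$ has spectral radius less than one both in $A*B$ and in $\gA$. In each of them put
\[
\Delta=(1+y)(1-xy)^{-1}(1+x)=\sum_{m\geq0}(1+y)(xy)^m(1+x).
\]
This is the sum of all alternating words in $x$ and $y$, including the empty word. In $A*B$, it follows that $\tau(\Delta a_1\cdots a_n)=\prod_j\tau(\Delta a_j)$ for centered alternating $a_j$, and that $\tau(\Delta\,\cdot)$ extends $\varphi_1$ and $\varphi_2$. So $\tau(\Delta\,\cdot)$ is the c-free product functional, which is a state by \cite{bls}. Hence $\Delta\geq0$ in $A*B$.

If $1+x$ and $1+y$ are invertible, then $\Delta^{-1}=(1+x)^{-1}+(1+y)^{-1}-1$ has the same spectrum in the two algebras, so $\Delta\geq0$ in $\gA$ as well. The general case follows by replacing $x,y$ with $\theta x,\theta y$ and letting $\theta\uparrow1$.

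Let $\varphi=\tau(\Delta\,\cdot)$ on $\gA$. For $P=a+b$ or $P=ab$, each term $\tau\big((1+y)(xy)^m(1+x)P^n\big)$ has its free value. Hence $\varphi(P^n)$ has its c-free value. The formula for ${}^cT_{ab}$ is then the theorem of \cite[Section 3]{pw}.
\end{proof}

Convolutions of any number of measures, and with them the limit theorems for triangular arrays, can be realized in the same way.

\begin{cor}
For every $k$ there are unital copies $A_1,A_2,\dots$ of $\gA$ in $\gA$ such that $C^*(A_1,\dots,A_n)$ and $A_{n+1}$ are spectrally free of order $k$ for all $n$. If $k\geq2$, then
\[
\mu_{a_1+\cdots+a_n}=\mu_{a_1}\boxplus\cdots\boxplus\mu_{a_n},\qquad
\mu_{u_1\cdots u_n}=\mu_{u_1}\boxtimes\cdots\boxtimes\mu_{u_n}
\]
for all $n$, all self-adjoint $a_i\in A_i''$ and all unitary $u_i\in A_i''$.
\end{cor}

\begin{proof}
Let $C_1=A_1=\gA$. By Theorem \ref{main}, $C_n\cong\gA$ embeds in some $C_{n+1}\cong\gA$ which contains a copy $A_{n+1}$ of $\gA$ spectrally free from $C_n$. The inductive limit of the $C_n$ is a UHF algebra of type $2^\infty$, hence is $\gA$. The formulas follow by induction on $n$.
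\end{proof}

By Kesten's theorem \cite{kesten}, the spectrum of the sum of the generators and their inverses distinguishes the free group $\mathbb F_r$, $r\geq2$, from all its proper quotients. For traces, no ball of finite radius suffices to distinguish the regular trace from a hyperfinite one.

\begin{cor}
For all $r$ and $l$ there is a unitary representation of $\mathbb F_r$ in $\gA$ under which every self-adjoint element of $\MM_l\otimes\C[\mathbb F_r]$ supported in the ball of radius $l$ has the same spectral measure as in the regular representation.
\end{cor}

\begin{proof}
Take $A,B$ spectrally free of large order, and Haar unitaries $u\in A$ and $v\in B$. (The diagonal subalgebra of $\gA$ contains a Haar unitary.) Send the generators to $u^ivu^{-i}$, $1\leq i\leq r$. In $A*B$ these are free Haar unitaries, and the elements considered are matrices of polynomials of bounded degree in $u,u^*,v,v^*$.
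\end{proof}

\begin{remark}\rm
The pair in Theorem \ref{main} must depend on $k$, since spectral freeness of every order is freeness. Corollary \ref{conv}(iv) is also sharp. It says that the two-dimensional $*$-subalgebras of $A$ are free from those of $B$. The same statement for dimensions two and three would place the non-injective factor $L(\mathbb Z_2*\mathbb Z_3)$ inside $\cR$.
\end{remark}

\section{Appendix: Self-adjoint elements with prescribed cumulants}

Bercovici and Voiculescu \cite{bv} showed that a small analytic perturbation of the $R$-transform of the semicircle law is the $R$-transform of a probability measure. We need a version over a matrix algebra, with constants independent of its size. The idea of inverting a number operator comes from the free transport of Guionnet and Shlyakhtenko \cite{gs}.

Throughout, $D$ is a matrix algebra and $\xi_1=1,\xi_2,\dots,\xi_d\in D$ are self-adjoint and orthonormal, with $\|\xi_i\|\leq C_0$. All constants depend only on $d$ and $C_0$.

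\subsection{Two algebras of Wick series}

\begin{lemma}\label{hilb}
There is a Hilbert space $H$, equal to $D$ as a vector space, such that $\|a^*\|_H=\|a\|_H\geq\|a\|_2$ for all $a$, $\|a\|_H\leq2\|a\|_2$ on the span of the $\xi_i$, and the multiplication map on the Hilbert tensor product $H\otimes H$ is bounded by a constant.
\end{lemma}

\begin{proof}
Add to the $\xi_i$ self-adjoint elements $\eta_i$ which span $D$ and satisfy $\sum\|\eta_i\|^2\leq1$. Put $\beta^2=dC_0^2+1$. Consider the Hilbert space in which the nonempty words in all these letters form an orthogonal basis, a word of length $n$ having norm $\omega_n$. Here $\omega_1=2$ and $\omega_n=n(2\beta)^n$ for $n\geq2$.

A combination of words of length $n$, with coefficients of $\ell^2$-norm one, evaluates in $D$ to an element of $2$-norm at most $\beta^n$, and at most $\sqrt2$ if $n=1$. Since $\frac12+\sum_{n\geq2}n^{-2}4^{-n}<1$, evaluation is a contraction onto $L^2(D)$. Give $H$ the quotient norm. By the Cauchy--Schwarz inequality, the squared norm of concatenation is at most
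\[
\sup_n\sum_{0<l<n}\frac{\omega_n^2}{\omega_l^2\,\omega_{n-l}^2},
\]
which is finite and depends only on $\beta$. This bound passes to the quotient. The other properties are clear.
\end{proof}

Let $\cA$ be the $\ell^1$-sum of the Hilbert spaces $H^{\otimes n}$, $n\geq1$, with weights $2^n$. Let $\cA_2$ be the $\ell^1$-sum of the Hilbert spaces $H^{\otimes n}\otimes H^{\otimes m}$, $n,m\geq1$, with weights $2^{n+m}$. Using $W$ and $W\otimes W$, we regard their finite sums as subalgebras of $D[\sigma]$ and $D[\sigma]\otimes D[\sigma]^{\mathrm{op}}$.

Consider a linear map $L$ between such weighted sums. Let $L_{\beta\alpha}$ be its block from the summand $\alpha$ to the summand $\beta$, and let $w_\alpha,w_\beta$ be the weights. Put
\[
[L]=\sup_\alpha\sum_\beta\frac{w_\beta}{w_\alpha}\|L_{\beta\alpha}\| .
\]
This quantity dominates the operator norm and is submultiplicative. It does not change when all blocks are tensored with the identity of a Hilbert space.

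\begin{lemma}\label{alg}
In $\cA$ and in $\cA_2$, the operator $L$ of left multiplication by $x$ satisfies $[L]\leq C_1\|x\|$, for a constant $C_1\geq1$. Moreover $\cA\subset D[\sigma]$, with $\|x\|_{D[\sigma]}\leq C_1\|x\|_\cA$.
\end{lemma}

\begin{proof}
The $p$-th term of (\ref{prod}) contracts $p$ legs of one tensor with $p$ legs of the other, using the bilinear form $\tau(ab)$, and then multiplies two legs. The form has norm at most one on $H$. So the contraction is a product of two Hilbert--Schmidt operators with an operator of norm at most one between them, and its norm is at most the product of the norms of the two tensors. The multiplication is bounded by Lemma \ref{hilb}. The term has $2p+1$ fewer legs than the two factors together, so the weights make the sum over $p$ converge. In $\cA_2$ the argument is the same, with two groups of contractions and two multiplications.

For a finite sum $x\in\cA$ we get $\tau((x^*x)^n)\leq(C_1\|x\|_\cA)^{2n}$, which bounds the $C^*$-norm. The resulting map $\cA\to D[\sigma]$ is injective, because the summands are orthogonal in $L^2$.
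\end{proof}

Let $\cN$ be the operator of multiplication by $n$ on $H^{\otimes n}$. By (\ref{wick}) and induction, the free difference quotient with respect to $\sigma$ is
\[
\partial W(a_1\otimes\cdots\otimes a_n)=\sum_{l=1}^{n-1}W(a_1\otimes\cdots\otimes a_l)\otimes W(a_{l+1}\otimes\cdots\otimes a_n).
\]
Hence $\|\partial x\|_{\cA_2}\leq\|\cN x\|_\cA$. Define $\delta:\cA_2\to\cA$ by $\delta(W(\zeta)\otimes W(\zeta'))=W(\zeta'\otimes\zeta)$. Then $[\delta]\leq1$, and for finite sums
\begin{equation}\label{adj}
\tau(\delta(\Theta)x)=(\tau\otimes\tau)(\Theta\,\partial x).
\end{equation}
Let $\Pi$ be the real-linear contractive projection of $\cA$ obtained by averaging over the rotations of the legs and over the adjoint. Since $\delta\partial$ is the sum of the nontrivial rotations,
\begin{equation}\label{number}
h+\delta\partial h=\cN h\qquad\text{if }\Pi h=h\text{ and }\cN h\in\cA .
\end{equation}

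\subsection{The existence theorem}

\begin{thm}\label{positive}
There are constants $\varepsilon_0,C>0$ with the following property. If $f=f^*\in\cB_d(10)$ and $\|f\|_{10}\leq\varepsilon_0$, then there is a self-adjoint $h\in D[\sigma]$, with $\|h\|\leq C\|f\|_{10}$, such that the $R$-transform of $\sigma+h$ over $D$ is, at every matrix level,
\[
\tau(u)+\sum_{i=1}^d\cD_if\big(\tau(u\xi_1),\dots,\tau(u\xi_d)\big)\otimes\xi_i .
\]
\end{thm}

\begin{proof}
Write $\sum_i(\cD_if)z_i=\sum_w\gamma_wz_w$. In degree $n$, $\gamma$ is the sum of the $n$ rotations of $f$, so that $\|\gamma\|_5\leq\|f\|_{10}$. We must arrange that the cumulant forms $c_n$ of $Z=\sigma+h$ are
\[
c_n^0(a_1\otimes\cdots\otimes a_n)=\mathbf 1_{\{n=2\}}\,\tau(a_1)\tau(a_2)+\sum_{|w|=n}\gamma_w\prod_{l=1}^n\tau(\xi_{w_l}a_l).
\]
These forms are cyclic and hermitian.

We take $h=\cN^{-1}q$, with $q\in\cA$ small. Then $J=\partial Z=1+\partial h$ is invertible in $\cA_2$. For $P\in D\langle\sx\rangle$, the chain rule gives $\partial(P(Z))=(\partial P)(Z)J$ when $q$ is a finite sum. From (\ref{adj}), continuity, and the trace property of $\tau\otimes\tau$, we obtain
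\[
\tau\big(\delta(J^{-1}\Theta)P(Z)\big)=(\tau\otimes\tau)\big(\Theta\,(\partial P)(Z)\big),\qquad\Theta\in\cA_2 .
\]
Put $B_ix=\delta(J^{-1}(\xi_i\otimes x))$ and
\[
\Gamma=\sum_{n\geq1}\sum_{|w|=n}\gamma_wB_{w_1}\cdots B_{w_{n-1}}\xi_{w_n},\qquad v=Z-\delta(J^{-1})-\Gamma .
\]

To estimate $\Gamma$, regard $B=(B_1,\dots,B_d)$ as a map from $\C^d\otimes\cA$ to $\cA$. For $q=0$ it is given by $B_iW(\zeta)=W(\zeta\otimes\xi_i)$, so $[B]\leq4$ by Lemma \ref{hilb}. By Lemma \ref{alg}, $[B]\leq5$ for $q$ in a ball of constant radius. The $n$-th term of $\Gamma$ is obtained from $(\gamma_w)_{|w|=n}$ by applying amplifications of the map $\C^d\to\cA$ given by the $\xi_i$, and then $n-1$ times of $B$. Hence $\|\Gamma\|_\cA\leq\|\gamma\|_5\leq\|f\|_{10}$.

Iterating the formula for $\tau(\delta(J^{-1}\Theta)P(Z))$ and comparing with (\ref{rec}), we get
\begin{equation}\label{defect}
\tau(vP(Z))=\sum_{n\geq1}(c_n-c_n^0)\big(E_D^{\otimes n}(\partial^{n-1}P)(Z)\big),\qquad P\in D\langle\sx\rangle.
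\end{equation}
If $v=0$, induction on the degree of $P$ gives $c_n=c_n^0$ for all $n$. So it suffices to solve $v=0$ with $\Pi q=q$.

We first solve $\Pi v=0$. For $\Pi q=q$, equation (\ref{number}) and $\delta(1\otimes1)=\sigma$ give
\[
v=q-F(q),\qquad F(q)=\delta\big(J^{-1}(\partial h)^2\big)+\Gamma .
\]
The map $F$ is holomorphic on a ball of constant radius in $\cA$, and $\|F(q)\|\leq C_2\|q\|^2+\|f\|_{10}$. By the Cauchy estimate, there are constants $\varepsilon_0,\varepsilon_1$ such that, for $\|f\|_{10}\leq2\varepsilon_0$, the map $\Pi F$ sends the ball of radius $\varepsilon_1$ of $\Pi\cA$ into itself and is $\frac12$-Lipschitz there. Its fixed point satisfies $\Pi v=0$ and $\|q\|\leq2\|f\|_{10}$. The corresponding $h$ is self-adjoint, and Lemma \ref{alg} gives the required bound on $\|h\|$.

It remains to show that $v=0$. Replace $f$ by $\lambda f$, with $-2<\lambda<2$. By the implicit function theorem, $Z$ and $v$ are real-analytic in $\lambda$, and $Z=\sigma$ at $\lambda=0$. Suppose that $v$ does not vanish identically. Then $v=\lambda^pv_p+O(\lambda^{p+1})$, with $v_p\neq0$ and $\Pi v_p=0$.

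In (\ref{defect}), take the polynomial $P$ given by the recurrence (\ref{wick}), for which $P(\sigma)=W(a_1\otimes\cdots\otimes a_n)$. Then $\partial^{n-1}P=a_1\otimes\cdots\otimes a_n$ and $\partial^nP=0$. For $m<n$, the tensor $E_D^{\otimes m}(\partial^{m-1}P)(Z)$ vanishes at $\lambda=0$, hence is $O(\lambda)$. Induction on $n$ now gives
\[
(c_n-c_n^0)(a_1\otimes\cdots\otimes a_n)=\lambda^p\,\tau\big(v_pW(a_1\otimes\cdots\otimes a_n)\big)+O(\lambda^{p+1}).
\]
The left-hand side is cyclic and hermitian for every $\lambda$. So $v_p$ is invariant under rotations and self-adjoint, that is, $v_p=\Pi v_p=0$. This contradiction shows that $v=0$ for all $\lambda$, and in particular for $\lambda=1$.
\end{proof}

\end{document}
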